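\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\cpt}{\mathbf K}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\AAA}{\mathcal A}
\newcommand{\CCC}{\mathcal C}
\newcommand{\EEE}{\mathcal E}
\newcommand{\FFF}{\mathcal F}
\newcommand{\HHH}{\mathcal H}
\newcommand{\OOO}{\mathcal O}
\newcommand{\UUU}{\mathcal U}
\newcommand{\One}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
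\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[A short proof of Weyl's law for Hecke operators]{A short proof of Weyl's law for Hecke operators on ${\rm GL}(n)$ over imaginary quadratic number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{11F70, 11F72}

\begin{abstract}
We give a short proof of Matz's asymptotic formula for traces of Hecke operators on spherical cusp forms for ${\rm GL}(n)$ over an imaginary quadratic field, including the uniform bound for the remainder. Arthur's trace formula is not used. A count of matrices replaces the weighted orbital integrals, and a count of dimensions, combined with Bessel's inequality, replaces the estimates for intertwining operators and $L$-functions.
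\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
On a compact locally symmetric space, the spectral parameters are asymptotically distributed according to the Plancherel measure~\cite{DKV79}. To prove the same for cusp forms on a non-compact arithmetic quotient one must also show that the Eisenstein series contribute little. Miller~\cite{Mi01} did this for $\SL_3(\Z)$ with the Maass--Selberg relations. M\"uller~\cite{Mu07} and, with a remainder term, Lapid and M\"uller~\cite{LaMu09} treated $\GL_n$ over $\Q$ by means of Arthur's trace formula. Lindenstrauss and Venkatesh~\cite{LiVe07} found a soft argument for the leading term. Matz~\cite{Ma17} obtained an asymptotic for traces of Hecke operators on $\GL_n$ over imaginary quadratic fields, with a remainder which is uniform in the operator and the level. The field $\Q$ was then treated in~\cite{MaTe21}.

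The proof in~\cite{Ma17} rests on Arthur's fine geometric expansion, with bounds for its coefficients and for weighted orbital integrals at all places, and on the analysis of the spectral side in~\cite{FLM11,FLM15}. For split groups over $\Q$ at fixed level, Finis and Matz~\cite{FiMa21} replaced the fine geometric expansion by estimates over Bruhat cells; see also~\cite{Ei22} for quasi-split groups. The argument of~\cite{FiMa21} still uses Arthur's trace formula, its fine spectral expansion, and bounds for intertwining operators which come from $L$-functions. The same spectral tools underlie the bounds for Eisenstein series in~\cite{JaKa22}. Finis and Lapid~\cite{FiLa21} avoid $L$-functions, but they keep the trace formula and save only a small unspecified power.

In this paper we deduce Matz's theorem directly from the spectral expansion of the automorphic kernel, using none of this machinery.

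\subsection*{Setup}
Let $\F\subseteq\C$ be an imaginary quadratic field with integers $\OOO$ and adeles $\A=\C\times\A_f$. Let $G=\GL_n$ with $n\ge2$, let $Z$ be its centre and $W$ its Weyl group, and let $A_G\subseteq G(\C)$ be the group of positive scalars. We fix Haar measures and put
\[
[G]=A_GG(\F)\backslash G(\A),\qquad \cpt_\infty={\rm U}(n),\qquad \cpt_f=G(\widehat\OOO),\qquad \cpt=\cpt_\infty\cpt_f .
\]
Both $\aaa$ and $\aaa^*$ denote the Euclidean space of vectors in $\R^n$ with coordinate sum zero. Fix a bounded $W$-invariant domain $\Omega\subseteq i\aaa^*$ whose boundary is piecewise $C^2$.

For an open subgroup $K_f\subseteq\cpt_f$ put $K=\cpt_\infty K_f$. Let $\FFF_{K,t}$ be the set of cuspidal representations $\pi$ in $L^2([G])$ which have a non-zero $K$-fixed vector and whose archimedean parameter lies in $t\Omega$. A compactly supported bi-$K_f$-invariant function $\tau$ on $G(\A_f)$ acts on the $\cpt_\infty$-fixed vectors of $\pi$ by an operator $\pi^{\cpt_\infty}(\tau)$ of finite rank. With $\beta$ the spherical Plancherel density, set
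\[
\Lambda_0(t)=\frac{\vol([G])}{|W|}\int_{t\Omega}\beta(\lambda)\,d\lambda,\qquad d=n^2-1 .
\]
Since $\beta$ is homogeneous of degree $n^2-n$, the function $\Lambda_0(t)$ is a positive multiple of $t^d$.

\subsection*{Results}
\begin{theorem}\label{thm:main}
There are constants $c_1,c_2,c_3$, depending only on $n$, $\F$ and $\Omega$, with the following property. Let $K_f\subseteq\cpt_f$ be an open subgroup, let $\Xi\subseteq G(\A_f)$ be compact and bi-$K_f$-invariant, and put $\tau=\vol(K_f)^{-1}\One_\Xi$. Then for all $t\ge2$,
\begin{equation}\label{eq:main}
\bigg|\sum_{\pi\in\FFF_{K,t}}\tr\pi^{\cpt_\infty}(\tau)-\Lambda_0(t)\sum_{z\in Z(\F)}\tau(z)\bigg|
\le c_1[\cpt:K]^{c_2}\Big(\frac{\vol(\Xi)}{\vol(\cpt_f)}\Big)^{c_3}t^{d-1}(\log t)^{n}.
\end{equation}
In particular, $\Lambda_0(t)^{-1}\sum_{\pi\in\FFF_{K,t}}\tr\pi^{\cpt_\infty}(\tau)$ tends to $\sum_{z\in Z(\F)}\tau(z)$ as $t\to\infty$.
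\end{theorem}

\begin{rem}
\begin{enumerate}[label=(\roman*)]
\item This is~\cite[Theorem 1.1]{Ma17}, with $(\log t)^n$ in place of $(\log t)^{n+1}$. For $n=1$ the remainder vanishes, by orthogonality of the characters of a finite group.
\item We quote only classical results: reduction theory, the theory of spherical functions, Langlands' spectral decomposition, Wallach's theorem that tempered discrete representations are cuspidal, and Shintani's formula. Each is stated where it is needed. Multiplicity one is used only to write a trace as a sum over $\pi$.
\item The method is specific to $\GL_n$. It does not give the linear dependence on $\|\tau\|_{L^1}$ which is obtained over $\Q$ in~\cite{FiMa21}.
\end{enumerate}
\end{rem}

\subsection*{Outline of the proof of Theorem~\ref{thm:main}}
As in~\cite{Mi01}, we integrate the automorphic kernel on the diagonal over a compact part of $[G]$. Here this part consists of the points of height at most a large power of $t$, and it carries almost all the mass of the cusp forms in question. The test function and the removal of the smoothing follow~\cite{DKV79}. Two problems remain:
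\begin{enumerate}[label=(\alph*)]
\item to bound the contribution of the non-central $\gamma\in G(\F)$;
\item to bound the mass of the Eisenstein series on the compact part.
\end{enumerate}

For (a) we majorise the test function by a function of the displacement, as in~\cite{FiMa21}. It is then enough to show that the condition of having displacement at most $r$ saves a factor $r$ on average. This can be read off from the matrix entries.

The main new point is (b). The values at $g$ of the relevant Eisenstein series form a vector $e(g)$ in a Hilbert space. If these vectors stay close to a subspace $V$, Bessel's inequality bounds $\int\|e(g)\|^2\,dg$ essentially by $\dim V$. By the Fourier expansion of Piatetski-Shapiro and Shalika~\cite{Sha74}, it suffices to find such subspaces for the constant terms and for the Whittaker coefficient of $e$. A constant term oscillates at frequency $t$ on a space of dimension at most $(n-1)^2$, so about $t^{(n-1)^2}$ samples determine it. For the Whittaker coefficient we use the observation of~\cite{LiVe07} that on a family of Eisenstein series the Hecke operators behave like archimedean convolutions. It shows that about $t^{n-1}$ samples suffice for each family, and there are at most about $t^{n^2-2n}$ families. Both totals are at most about $t^{d-2}$, which leaves room for crude estimates.

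\subsection*{Organisation of the paper}
Sections~\ref{sec:notation}--\ref{sec:test} contain notation, a reduction step, and the archimedean preliminaries. Problem (a) is solved in Section~\ref{sec:geom}. Section~\ref{sec:spec} sets up the spectral expansion, and Section~\ref{sec:eis} solves problem (b). The proof is assembled in Section~\ref{sec:proof}.

\section{Notation}\label{sec:notation}
The letter $C$ denotes a positive constant which depends only on $n$, $\F$ and $\Omega$, and which may change from line to line. Constants implied by $\ll$ and $O(\cdot)$ may also depend on the subscripts shown.

\subsection{Subgroups and heights}
Standard parabolic subgroups are block upper triangular and are written $P=MU_P$. The one of type $(k,n-k)$ is $P_k$, and $U_0$ is the group of upper triangular unipotent matrices. For a unipotent group $U$ we give $[U]=U(\F)\backslash U(\A)$ volume $1$. At a finite place $v$, let $\varpi_v$ be a uniformiser, $q_v=|\varpi_v|_v^{-1}$ the size of the residue field, and $\varpi_v^\xi=\diag(\varpi_v^{\xi_1},\dots,\varpi_v^{\xi_n})$ for $\xi\in\Z^n$. The different of $\F$ is principal, so we can fix a non-trivial character $\psi$ of $\F\backslash\A$ which is unramified at all finite places. We put $\psi(u)=\psi(u_{12}+\dots+u_{n-1,n})$ for $u\in U_0(\A)$.

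The \emph{height} of $g\in G(\A)$ is $\|g\|=\prod_v\|g_v\|$. Here $\|g_\infty\|$ is the larger of the operator norms of $g_\infty^{\pm1}$, and for finite $v$, $\|g_v\|$ is the largest $v$-adic absolute value of an entry of $g_v^{\pm1}$. Each factor is at least $1$, and the height is submultiplicative and bi-$\cpt$-invariant. The finite part $\|g_f\|$ is a positive integer which clears the denominators of $g_f^{\pm1}$.

The \emph{displacement} $\ell(g)$ of $g\in G(\C)$ is the logarithm of the ratio of its largest to its smallest singular value. It is subadditive, and $\ell(g^{-1})=\ell(g)$.

\subsection{Reduction theory}
For $c>0$ and a standard Levi subgroup $M$, let $\AAA^M$ be the set of $a=\diag(a_1,\dots,a_n)\in e^{\aaa}$ such that $a_i\ge ca_{i+1}$ whenever $i$ and $i+1$ lie in the same block of $M$. One can fix $c$ and compact sets $\UUU\subseteq U_0(\C)$, $\CCC\subseteq G(\A_f)$ so that for every standard $P=MU_P$ and every $g\in G(\A)$,
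\begin{equation}\label{eq:red}
g\in A_GU_P(\A)M(\F)\,(\UUU\cap M(\C))\,a\,\cpt_\infty\CCC\qquad\text{for some $a\in\AAA^M$ with $\|a\|\ll\|g\|^C$.}
\end{equation}
This is the Iwasawa decomposition, followed by the existence of Siegel sets in $M(\A)$ and the comparison of heights on them~\cite[I.2.1, I.2.2]{MW95}. We enlarge the compact sets so that $U_0(\OOO)\,\UUU=U_0(\C)$ and $\cpt_f\CCC\cpt_f=\CCC$.

Write $\AAA=\AAA^G$, $\delta(a)=\prod_{i<j}(a_i/a_j)^2$ and $\alpha(a)=\max_ia_i/a_{i+1}$. For $Y\ge2$ let $[G]_Y$ be the image in $[G]$ of $\{g:\|g\|\le Y\}$. By~\eqref{eq:red}, every function $\Phi\ge0$ on $[G]/\cpt_\infty$ satisfies
\begin{equation}\label{eq:bulk}
\int_{[G]_Y}\Phi\ll\int_{\CCC}\int_{a\in\AAA,\ \|a\|\ll Y^C}\int_{\UUU}\Phi(uax_f)\,du\,\frac{da}{\delta(a)}\,dx_f .
\end{equation}
The range of $\log a$ is covered by $O((\log Y)^{n-1})$ unit cubes. For the complement of $[G]_Y$ the same inequality holds with the range $\|a\|\gg Y$. On $\AAA$ we have $\|a\|\ll\alpha(a)^{n}$, and $\alpha(a)^{-1}$ is integrable. Therefore
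\begin{equation}\label{eq:tail}
\Phi(uax_f)\le\delta(a)\alpha(a)^{-2}\ \text{ on }\UUU\times\AAA\times\CCC\qquad\Longrightarrow\qquad\int_{[G]\smallsetminus[G]_Y}\Phi\ll Y^{-1/n}.
\end{equation}
As $\delta(a)\gg\alpha(a)^2$ on $\AAA$, this includes $\vol([G]\smallsetminus[G]_Y)\ll Y^{-1/n}$.

\section{Hecke operators}\label{sec:hecke}
We first collect the arithmetic data into one parameter. For a positive integer $N$ let $\cpt_f(N)$ be the principal congruence subgroup of level $N$. Consider the following conditions on a number $Q\ge2$, an open subgroup $K_f$, and a bi-$K_f$-invariant function $\tau$:
\begin{equation}\label{eq:standing}
\begin{gathered}
\cpt_f(N)\cap\SL_n(\A_f)\subseteq K_f\subseteq\cpt_f(N)\ \text{ for some }N\le Q,\qquad[\cpt_f:K_f]\le Q,\\
|\tau|\le Q,\qquad\|\tau\|_{L^1}\le Q,\qquad\|g\|\le Q\ \text{ for all }g\in\supp\tau .
\end{gathered}
\end{equation}
We write $x\lesssim y$ for $|x|\le Q^Cy$. If the sign carries subscripts, the exponent may depend on them.

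\begin{lemma}\label{lem:reduction}
To prove Theorem~\ref{thm:main} it suffices to show, under the conditions~\eqref{eq:standing}, that the left hand side of~\eqref{eq:main} is $\lesssim t^{d-1}(\log t)^n$.
\end{lemma}

\begin{proof}
Let $K_f$ and $\Xi\neq\emptyset$ be as in the theorem. Put $m=[\cpt_f:K_f]$ and
\[
Q_0=m\vol(\Xi)/\vol(K_f)=m^2\vol(\Xi)/\vol(\cpt_f)\ge m .
\]
The set $\Xi$ is a union of at most $Q_0$ double cosets, so we may take $\Xi=K_fgK_f$. It is enough to arrange~\eqref{eq:standing} with $Q\ll Q_0^C$.

Let $g_v\in G(\OOO_v)\varpi_v^{\xi_v}G(\OOO_v)$ with $\xi_{v,1}\ge\dots\ge\xi_{v,n}$. Multiplying $\varpi_v^{\xi_v}$ on the left by elementary matrices with an entry in position $(1,n)$ gives $q_v^{\xi_{v,1}-\xi_{v,n}}$ distinct cosets modulo $G(\OOO_v)$. Hence $\prod_vq_v^{\xi_{v,1}-\xi_{v,n}}\le|\cpt_fg\cpt_f/\cpt_f|\le Q_0$. The class group is finite, so $\|z_fg\|\ll Q_0$ for some $z\in Z(\F)$. Replacing $\Xi$ by $z_f\Xi$ changes nothing in~\eqref{eq:main}, because $z_\infty\in A_G\cpt_\infty$.

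Next we bound the level in terms of the index (cf.~\cite{Lu95}). The intersection of $K_f$ with each root subgroup of $\cpt_f$ has index at most $m$ in that subgroup. Let $N_0\le m^{n^2}$ be the product of these indices. Then $K_f$ contains all elementary matrices with off-diagonal entry in $N_0\widehat\OOO$. We claim that it contains $\cpt_f(N)\cap\SL_n(\A_f)$ for $N=N_0^2$. As $K_f$ is closed, this can be checked place by place. For $v\nmid N$, elementary matrices generate $\SL_n(\OOO_v)$. For $v\mid N$, Gaussian elimination reduces the claim to diagonal blocks $\diag(s,s^{-1})$ with $s=1+xy$ and $x,y\in N_0\OOO_v$, and these are supplied by
\[
\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix}
=\begin{pmatrix}1&0\\y/s&1\end{pmatrix}\begin{pmatrix}s&0\\0&1/s\end{pmatrix}\begin{pmatrix}1&x/s\\0&1\end{pmatrix}.
\]
Finally we replace $K_f$ by $K_f\cap\cpt_f(N)$ and keep $\tau$. This only adds representations to $\FFF_{K,t}$ on which $\tau$ acts by zero.
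\end{proof}

From now on we assume~\eqref{eq:standing}. Then $K_f=\{k\in\cpt_f(N):\det k\in\det K_f\}$ is normal in $\cpt_f$, and $\cpt_f(N)/K_f$ is an abelian group whose characters factor through $\det$. Moreover,
\begin{equation}\label{eq:period}
g_f^{-1}ug_f\in K_f\qquad\text{for all $u\in U_0(\widehat\OOO)$ with $u\equiv1\bmod N\|g_f\|^2$.}
\end{equation}

\section{Spherical functions on $\GL_n(\C)$}\label{sec:spherical}
\subsection{The spherical transform}
The facts in this subsection can be found in~\cite[Chapter IV]{He84}. Define $\rho\in\aaa^*$ by $e^{2\rho(X)}=\delta(e^X)$, and put $\Delta(\nu)=\prod_{i<j}(\nu_i-\nu_j)$. The spherical function with parameter $\nu\in\aaa_\C^*$ is given by Harish-Chandra's formula
\begin{equation}\label{eq:HC}
J(X)\phi_\nu(e^X)=\frac{\det(e^{\nu_iX_j})_{i,j}}{\Delta(\nu)}\qquad(X\in\R^n),
\end{equation}
where $J(X)$ is a positive constant times $\prod_{i<j}\sinh(X_i-X_j)$. The density $\beta(\lambda)$ is a positive constant times $|\Delta(\lambda)|^2$. The parameters of unitary spherical representations lie in
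\[
\aaa^*_{\rm un}=\{\nu\in\aaa^*_\C:\|\Re\nu\|\le\|\rho\|,\ -\bar\nu\in W\nu\}.
\]
For $\mu\in i\aaa^*$ we put $B_\mu=\{\nu\in\aaa^*_{\rm un}:\|i\Im\nu-\mu\|\le1\}$.

An entire function $h$ on $\aaa_\C^*$ has \emph{type $R$} if $h(\nu)\ll_B(1+\|\nu\|)^{-B}e^{R\|\Re\nu\|}$ for all $B$, with constants depending on $h$. If $h$ is also $W$-invariant, the Paley--Wiener theorem says that
\[
f_h(g)=\frac1{|W|}\int_{i\aaa^*}h(\lambda)\phi_{-\lambda}(g)\beta(\lambda)\,d\lambda
\]
is smooth, is supported in $\{\ell\le2R\}$, and satisfies $\int_{A_G\backslash G(\C)}f_h\phi_\nu=h(\nu)$. The derivatives of order $2m$ of $\phi_\lambda$ at the identity are polynomials in $\lambda$ of degree at most $2m$. Hence, for a right-invariant differential operator $D$ of order $m$, the Plancherel formula gives
\begin{equation}\label{eq:planch}
\|Df_h\|_{L^2}^2\ll_D\int_{i\aaa^*}|h(\lambda)|^2(1+\|\lambda\|)^{n^2-n+2m}\,d\lambda .
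\end{equation}

\subsection{Two consequences of the explicit formula}
\begin{lemma}\label{lem:spherical}
\begin{enumerate}[label=(\roman*)]
\item For $\lambda\in i\aaa^*$ and $g\in G(\C)$ we have $\ell(g)\,|\phi_\lambda(g)|\,\beta(\lambda)\ll\|\lambda\|^{n^2-n-1}$.
\item For $\nu\in\aaa_\C^*$ and $X\in\R^n$ we have
\[
e^{\nu(X)}=\prod_{i<j}\Big(\nu_i-\frac{\partial}{\partial X_j}\Big)\big(J(X)\phi_\nu(e^X)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By continuity we may take $g=e^X$ with $X_1>\dots>X_n$. Put $F_i(x)=e^{\lambda_ix}$. Column operations turn $\det(F_i(X_j))/\Delta(X)$, up to sign, into the determinant of the divided differences $F_i[X_1,\dots,X_j]$. A divided difference of order $j-1$ is bounded by the supremum of the derivative of that order, hence here by $\|\lambda\|^{j-1}$. In the last column we use instead
\[
F_i[X_1,\dots,X_n]=\frac{F_i[X_1,\dots,X_{n-1}]-F_i[X_2,\dots,X_n]}{X_1-X_n}\ll\frac{\|\lambda\|^{n-2}}{\ell(g)} .
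\]
So the determinant is $\ll\|\lambda\|^{n(n-1)/2-1}/\ell(g)$. Now apply~\eqref{eq:HC}, $J(X)\gg\Delta(X)$, and $\Delta(\lambda)\ll\|\lambda\|^{n(n-1)/2}$.

(ii) We may assume $\Delta(\nu)\neq0$. The operator multiplies the term $\exp(\sum_j\nu_{s(j)}X_j)$, $s\in W$, of the determinant in~\eqref{eq:HC} by $\prod_{i<j}(\nu_i-\nu_{s(j)})$. This vanishes unless $s(j)\ge j$ for all $j$, that is, unless $s=1$, and then it equals $\Delta(\nu)$. (This is the familiar vanishing property of the top double Schubert polynomial.)
\end{proof}

\section{Test functions}\label{sec:test}
Fix a $W$-invariant function $h_0$ of type $1/(4\cdot n!)$ with $\int_{i\aaa^*}h_0=1$ and with no zeros in the ball $\|\nu\|\le\|\rho\|+1$. A multiple of the Fourier transform of a sufficiently narrow non-negative radial bump function will do. For $t\ge2$ put
\[
h_t(\nu)=\int_{t\Omega}h_0(\nu-\mu)\,d\mu,\qquad f_t=f_{h_t}.
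\]

\begin{lemma}\label{lem:test}
\begin{enumerate}[label=(\roman*)]
\item The function $f_t$ is supported in $\{\ell\le1\}$, and $f_t(g)\ll t^{d-1}\min\{t,\ell(g)^{-1}\}$.
\item If $\mathfrak m$ is a positive measure on $\aaa^*_{\rm un}$ with $\mathfrak m(B_\mu)\le(1+\|\mu\|)^{n^2-n}$ for all $\mu\in i\aaa^*$, then
$\int|h_t-\One_{t\Omega}|\,d\mathfrak m\ll t^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h_t$ has the same type as $h_0$, and $h_t(\nu)\ll_B(1+\dist(i\Im\nu,t\Omega))^{-B}$ on $\aaa^*_{\rm un}$. So (i) follows from $|\phi_\lambda|\le1$ and Lemma~\ref{lem:spherical}(i).

For (ii), let $\Theta$ be the union of $\partial\Omega$ with the part of $\overline\Omega$ on the walls $\lambda_i=\lambda_j$. Then
\[
h_t(\nu)-\One_{t\Omega}(\nu)\ll_B(1+\dist(i\Im\nu,t\Theta))^{-B}\qquad(\nu\in\aaa^*_{\rm un}).
\]
If $\Re\nu=0$, this follows from $\int h_0=1$. If $\Re\nu\ne0$, then $\One_{t\Omega}(\nu)=0$, and $-\bar\nu\in W\nu$ forces $i\Im\nu$ onto a wall, so that its distances to $t\Theta$ and to $t\Omega$ agree. The set $t\Theta$ is covered by $O(t^{n-2})$ unit balls with centres $\mu_j$ of norm $O(t)$. For large $B$, the $\mathfrak m$-integral of each $(1+\|i\Im\nu-\mu_j\|)^{-B}$ is $O(t^{n^2-n})$. Summing over $j$ gives (ii).
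\end{proof}

\section{The geometric side}\label{sec:geom}
For $x\in G(\A)$ and $0<r\le1$ put
\[
\Gamma(x,r)=\{\gamma\in G(\F):\ \|x_f^{-1}\gamma x_f\|\le Q,\ \ \ell(x_\infty^{-1}\gamma x_\infty)\le r\}.
\]
The number of its elements, and of its non-central elements, is a function on $[G]/\cpt$.

\begin{lemma}\label{lem:count}
\begin{enumerate}[label=(\roman*)]
\item If $a\in\AAA$ and $x\in U_0(\C)a\cpt_\infty\CCC$, then $|\Gamma(x,1)|\lesssim\delta(a)$.
\item For $Y\ge2$ and $0<r\le1$ we have $\int_{[G]_Y}|\Gamma(x,r)\smallsetminus Z(\F)|\,dx\lesssim r(\log Y)^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After translating by $U_0(\OOO)$ and $\cpt_\infty$ we may take $x=uax_f$ with $u\in\UUU$, $x_f\in\CCC$. Let $\gamma\in\Gamma(x,r)$. The integer $L=\|\gamma_f\|$ is $O(Q)$, so we may regard it as fixed. The matrices $L\gamma^{\pm1}$ are integral, and non-zero elements of $\OOO$ have modulus at least $1$. Thus $b=|\det\gamma|^{1/n}$ lies in $[L^{-1},L]$, where $|\cdot|$ is the usual modulus on $\C$. The matrix
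\[
y=b^{-1}a^{-1}u^{-1}\gamma ua\qquad\text{satisfies}\qquad y^*y=1+O(r).
\]
In particular $y$ is bounded. Since $u^{\pm1}$ are bounded and upper triangular, and $a_k/a_l\ll a_i/a_j$ for $k\ge i$ and $l\le j$, we get
\begin{equation}\label{eq:box}
\gamma_{ij}\in L^{-1}\OOO,\qquad\gamma_{ij}\ll Qa_i/a_j .
\end{equation}
This leaves $\lesssim(a_i/a_j)^2$ values for $\gamma_{ij}$ if $i<j$, and $\lesssim1$ values if $i\ge j$. Part (i) follows.

(ii) Apply~\eqref{eq:bulk}, and fix $x_f$, $L$ and a unit cube for $\log a$. On the cube the ratios $a_i/a_j$ vary by bounded factors, so $\gamma$ runs through a single box~\eqref{eq:box}. We must show that the triples $(\gamma,u,a)$ with $\gamma$ non-central and $y^*y=1+O(r)$ have measure $\lesssim r\delta(a)$.

\emph{Case 1: $\gamma$ is not upper triangular.} Fix $\gamma$ and $u$, and choose $k$ with $\gamma\notin P_k$. Split the first $k$ columns of $y$ into the upper $k\times k$ block $y'$ and the lower block $y''$. In the Hilbert--Schmidt norm,
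\[
\|y'\|^2+\|y''\|^2=k+O(r).
\]
The lower left block of $\gamma$ has norm at least $L^{-1}$. Conjugation by $u$ changes this norm by a bounded factor, and conjugation by $a$ multiplies the entries by $a_j/a_i\gg1$, where $j\le k<i$. So $\|y''\|\gg L^{-2}$ throughout the cube. Now multiply $a_k/a_{k+1}$ by $e^\theta$, keeping the other ratios $a_i/a_{i+1}$ fixed. This fixes $y'$ and multiplies $y''$ by $e^\theta$. The left hand side above therefore has $\theta$-derivative $\gg L^{-4}$, and $\theta$ is confined to an interval of length $\lesssim r$. Summing over the box gives the required bound.

In the remaining cases $y$ is upper triangular. Comparing entries in $y^*=y^{-1}+O(r)$ shows that $y_{ij}\ll r$ for $i<j$, that is,
\[
(u^{-1}\gamma u)_{ij}\lesssim r_{ij}:=ra_i/a_j .
\]
It suffices to find one position $i<j$ at which the factor $(a_i/a_j)^2$ in the count for (i) can be replaced by $r_{ij}^2$.

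\emph{Case 2: $\gamma$ is upper triangular and $\gamma_{ii}\ne\gamma_{jj}$ for some $j=i+1$.} Then $(u^{-1}\gamma u)_{ij}=\gamma_{ij}+(\gamma_{ii}-\gamma_{jj})u_{ij}$, with $L^{-1}\le|\gamma_{ii}-\gamma_{jj}|\ll Q$. Fix all variables except $\gamma_{ij}$ and $u_{ij}$. There are $\lesssim\max\{1,r_{ij}\}^2$ values of $\gamma_{ij}$, and each confines $u_{ij}$ to a set of area $\lesssim\min\{1,r_{ij}\}^2$. The product is $r_{ij}^2$.

\emph{Case 3: $\gamma$ is upper triangular with constant diagonal.} Choose $i<j$ with $\gamma_{ij}\ne0$ and $j-i$ minimal. Then $(u^{-1}\gamma u)_{ij}=\gamma_{ij}$, and a disc about $0$ of radius $\lesssim r_{ij}$ contains $\lesssim r_{ij}^2$ non-zero points of $L^{-1}\OOO$.
\end{proof}

Define the kernel
\[
\mathcal K_t(x,y)=\sum_{\gamma\in G(\F)}f_t(x_\infty^{-1}\gamma y_\infty)\,\tau(x_f^{-1}\gamma y_f).
\]

\begin{proposition}\label{prop:geom}
For $t\ge2$ and $Y\ge t^n$,
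\[
\int_{[G]_Y}\mathcal K_t(x,x)\,dx-\Lambda_0(t)\sum_{z\in Z(\F)}\tau(z)\lesssim t^{d-1}(\log t)(\log Y)^{n-1}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:test}(i), $f_t\ll t^{d-1}\sum_rr^{-1}\One_{\{\ell\le r\}}$, where $r$ runs over the $O(\log t)$ powers of $2$ in $[t^{-1},1]$. So Lemma~\ref{lem:count}(ii) bounds the non-central terms. The central terms give $\vol([G]_Y)f_t(1)\sum_z\tau(z)$. Here $\sum_z|\tau(z)|\lesssim1$ by Lemma~\ref{lem:count}(i), and $\vol([G]_Y)=\vol([G])+O(t^{-1})$ by~\eqref{eq:tail}. Finally $f_t(1)=|W|^{-1}\int_{t\Omega}\beta+O(t^{d-1})$, by Lemma~\ref{lem:test}(ii) for a multiple of $\beta(\lambda)\,d\lambda$.
\end{proof}

\section{The spectral side}\label{sec:spec}
\subsection{Eisenstein series}
Let $P=MU_P$ be standard, and let $A_M$ be the product of the groups of positive scalars of the blocks of $M$. Decompose the discrete part of $L^2(A_MM(\F)\backslash M(\A))$ into irreducible subspaces $\sigma$. In the representation of $G(\A)$ induced from $\sigma$, choose an orthonormal basis $\{\varphi\}$ of the $K$-fixed vectors. By the end of Section~\ref{sec:hecke} we can arrange that $\cpt_f(N)$ acts on each $\varphi$ by a character $\chi\circ\det$.

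Let $\Sigma$ be the set of all $\omega=(P,\sigma,\varphi,\lambda)$, where $\lambda\in i\aaa^*$ has a constant coordinate $\lambda^{(j)}$ on the $j$-th block of $M$ for each $j$. The subsets on which $(P,\sigma,\varphi)$ is fixed are called \emph{families}. Let $E_\omega$ be the Eisenstein series attached to $\varphi$ and to the twist of $\sigma$ by $\prod_j|\det m_j|_\A^{\lambda^{(j)}/2}$. For $P=G$ a family is a single point and $E_\omega=\varphi$. The archimedean parameter of $E_\omega$ is
\[
\nu_\omega=\nu_\sigma+\lambda\in\aaa^*_{\rm un},
\]
where $\nu_\sigma$ is a fixed representative of the parameter of $\sigma_\infty$. The two summands are orthogonal. We use the following facts.

\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} (Langlands; see~\cite[Theorem 7.2]{Ar05}, \cite[Chapter VI]{MW95}.) The function $E_\omega(g)$ is smooth in $(\lambda,g)$, and the formation of Eisenstein series intertwines the induced representation with right translation. There is a measure $d\omega$ on $\Sigma$ for which $\Phi\mapsto(\langle\Phi,E_\omega\rangle)_\omega$, defined on $C_c([G]/K)$, extends to an isometry of $L^2([G])^K$ into $L^2(\Sigma)$. It is a Lebesgue measure on each family, and counting measure for $P=G$.
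\item\label{E2} (The mean value property~\cite[Chapter IV, \S2]{He84}.) For $g\in G(\A)$ and $y\in G(\C)$ we have $\int_{\cpt_\infty}E_\omega(gky)\,dk=\phi_{\nu_\omega}(y)E_\omega(g)$, where $dk$ has mass $1$. In particular $f_h$ acts on $E_\omega$ by the scalar $h(\nu_\omega)$.
\item\label{E3} (Wallach~\cite{Wa84}.) If $\nu_\omega\in i\aaa^*$, so that $\sigma_\infty$ is tempered, then $\sigma$ is cuspidal.
\end{enumerate}

From now on $D$ denotes a left-invariant differential operator on $G(\C)$.

\begin{lemma}\label{lem:local}
Let $a\in\AAA$, $x\in U_0(\C)a\cpt_\infty\CCC$ and $\mu\in i\aaa^*$. If $D$ has order $m\ge0$, then
\[
\int_{\nu_\omega\in B_\mu}|DE_\omega(x)|^2\,d\omega\ll_DQ^C\delta(a)(1+\|\mu\|)^{n^2-n+2m}.
\]
Consequently the integral over $\|\nu_\omega\|\le T$ is $\ll_DQ^C\delta(a)T^{d+2m}$ for $T\ge1$.
\end{lemma}

\begin{proof}
For $1\le j\le n!$ put $p_j(\nu)=\sum_{s\in W}h_0(s\nu-\mu)^j$. This function is $W$-invariant and of type $1/4$. If $\nu\in B_\mu$, then $|h_0(\nu-\mu)|\gg1$. By Newton's identities, $n!$ complex numbers are all small if their first $n!$ power sums are small. Hence $\sum_j|p_j(\nu)|^2\gg1$ on $B_\mu$.

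Put $f=f_{p_j}\otimes\vol(K_f)^{-1}\One_{K_f}$. Differentiating the identity $p_j(\nu_\omega)E_\omega(x)=\int f(x^{-1}y)E_\omega(y)\,dy$ gives
\[
p_j(\nu_\omega)DE_\omega(x)=\int_{[G]}\Phi(y)E_\omega(y)\,dy,\qquad\Phi(y)=\sum_{\gamma\in G(\F)}(D'f)(x^{-1}\gamma y),
\]
with $D'$ right-invariant of order $m$. If $\gamma$ and $\gamma'$ both contribute to $\Phi(y)$, then $\gamma'\gamma^{-1}\in\Gamma(x,1)$. By~\ref{E1} and the Cauchy--Schwarz inequality,
\[
\int_\Sigma|p_j(\nu_\omega)DE_\omega(x)|^2\,d\omega=\|\Phi\|_{L^2}^2\le|\Gamma(x,1)|\,\|D'f\|_{L^2}^2 .
\]
Now use Lemma~\ref{lem:count}(i) and~\eqref{eq:planch}. For the last assertion, sum over $O(T^{n-1})$ values of $\mu$.
\end{proof}

Write $\tau E_\omega(x)=\int_{G(\A_f)}\tau(g)E_\omega(xg)\,dg$. Applying~\ref{E1} and~\ref{E2} to $\overline{\mathcal K_t(x,\cdot)}$ gives the pre-trace formula
\begin{equation}\label{eq:pretrace}
\mathcal K_t(x,y)=\int_\Sigma h_t(\nu_\omega)\,\tau E_\omega(x)\,\overline{E_\omega(y)}\,d\omega .
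\end{equation}
It holds pointwise, since by Lemma~\ref{lem:local} for $m\le1$ the integral converges absolutely and is continuous in $y$.

\subsection{Cusp forms}
For $T\ge2$ let $\Sigma_{\rm cusp}(T)$ be the set of $\omega$ with $P=G$, $\sigma$ cuspidal and $\|\nu_\omega\|\le T$.

\begin{lemma}\label{lem:cusp}
For $T,Y\ge2$ we have
\[
\sum_{\omega\in\Sigma_{\rm cusp}(T)}\int_{[G]\smallsetminus[G]_Y}|E_\omega|^2\lesssim T^{d+2}Y^{-1/n}
\qquad\text{and}\qquad|\Sigma_{\rm cusp}(T)|\lesssim T^d(\log T)^{n-1}.
\]
\end{lemma}

\begin{proof}
We compare a form with its constant term in the usual way. Let $\mathbf c(x)$ be the vector $(E_\omega(x))_{\omega\in\Sigma_{\rm cusp}(T)}$ in $\ell^2$. Take $x=uax_f$ with $(u,a,x_f)\in\UUU\times\AAA\times\CCC$, and choose $k$ with $a_k/a_{k+1}=\alpha(a)$. Put $U=U_{P_k}$ and $L=N\|x_f\|^2\ll Q$. By cuspidality and~\eqref{eq:period}, the average of $\mathbf c(u'x)$ over $u'\in U(L\OOO)\backslash U(\C)$ is zero. We can choose the representatives $u'$ with entries $O(Q)$. Then $u'x=x\exp H$, where $H=(ua)^{-1}(u'-1)ua\ll Q/\alpha(a)$. The path $x\exp(\theta H)$ stays in $U_0(\C)ax_f$. Lemma~\ref{lem:local} for $m=1$ therefore gives
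\[
\|\mathbf c(x)\|^2\le\sup_{u'}\|\mathbf c(x)-\mathbf c(u'x)\|^2\lesssim T^{d+2}\delta(a)\alpha(a)^{-2}.
\]
The first bound now follows from~\eqref{eq:tail}. For the second, take $Y=T^{n(d+2)}$ and estimate $\int_{[G]_Y}\|\mathbf c\|^2$ by~\eqref{eq:bulk} and Lemma~\ref{lem:local}.
\end{proof}

\begin{cor}\label{cor:families}
The number of families with $P\ne G$, $\sigma$ cuspidal and $\|\nu_\sigma\|\le T$ is $\lesssim T^{n^2-2n+1/4}$.
\end{cor}

\begin{proof}
Let $M=\prod_j\GL_{n_j}$. A $K$-fixed vector in the induced representation is determined by its values at representatives of $\cpt_f/K_f$, of which there are at most $Q$. As $K_f$ is normal in $\cpt_f$, these values are vectors of $\sigma$ fixed by $\prod_j(K\cap\GL_{n_j}(\A))$. Each group $K_f\cap\GL_{n_j}(\A_f)$ satisfies the first line of~\eqref{eq:standing}. We apply Lemma~\ref{lem:cusp} to the blocks with $n_j\ge2$. A block with $n_j=1$ has $O(Q)$ such characters. Finally, $\sum_j(n_j^2-1)\le n^2-2n$.
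\end{proof}

\section{Spectral estimates}\label{sec:eis}
Let $T\ge Q$, and put
\[
\EEE=\{\omega\in\Sigma:\ P\ne G,\ \nu_\omega\in i\aaa^*,\ \|\nu_\omega\|\le T\},\qquad\HHH=L^2(\EEE),\qquad e(g)=(E_\omega(g))_{\omega\in\EEE}.
\]
By~\ref{E3} and Corollary~\ref{cor:families}, $\EEE$ meets $\lesssim T^{n^2-2n+1/4}$ families, each in a compact set. So $e$ is a smooth $\HHH$-valued function on $[G]/K$. This section proves the following bound.

\begin{proposition}\label{prop:eis}
For every $A\ge1$ we have $\int_{[G]_{T^A}}\|e(g)\|^2\,dg\lesssim_AT^{d-1}$.
\end{proposition}

\subsection{Approximation by subspaces}
\begin{definition}
Let $\Phi$ be an $\HHH$-valued function on a set equipped with a height. We say that $\Phi$ has \emph{size $\kappa$} if for all $A,B\ge1$ there is a subspace $V\subseteq\HHH$ such that
\[
\dim V\lesssim_{A,B}T^\kappa,\qquad\dist(\Phi(g),V)\ll_{A,B}T^{-B}\quad\text{for all $g$ of height at most $T^A$.}
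\]
As always, the constants must not depend on $T$, $Q$ or $K_f$.
\end{definition}

We shall show that $e$ has size $d-1$. The following principle is used repeatedly.

\begin{itemize}
\item[$(*)$] Let $\Phi_1,\Phi_2,\dots$ be a bounded number of functions of size $\kappa$. Suppose that for all $A,B$ there is an $A'$ with the following property: if $g$ has height at most $T^A$, then $\Phi(g)$ is within $O_{A,B}(T^{-B})$ of a sum $\sum_j\int\Phi_j\,d\mathfrak m_j$, where the complex measures $\mathfrak m_j$ have total variation at most $T^{A'}$ and live on points of height at most $T^{A'}$. Then $\Phi$ has size $\kappa$.
\end{itemize}
To see this, add up the subspaces attached to the $\Phi_j$ and the pair $(A',A'+B)$.

Define the constant terms and the Whittaker coefficient by
\[
e_P(g)=\int_{[U_P]}e(ug)\,du,\qquad w(g)=\int_{[U_0]}e(ug)\overline{\psi(u)}\,du .
\]
By Lemma~\ref{lem:local} and~\eqref{eq:red}, the function $\Phi=e$ satisfies
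\begin{equation}\label{eq:growth}
\|D\Phi(g)\|\ll_D(T\|g\|)^CT^{m}\qquad\text{for all $g\in G(\A)$ and all $D$ of order $m$,}
\end{equation}
with $C$ independent of $m$. Averaging over compact sets, we see that $e_P$ and $w$ satisfy~\eqref{eq:growth} too. So does any fixed derivative of $w$, with a larger $C$.

The next lemma is a crude form of the classical count of the degrees of freedom of band-limited functions (cf.~\cite{LaPo62}).

\begin{lemma}\label{lem:sample}
Let $\Phi:G(\A)\to\HHH$ be smooth and satisfy~\eqref{eq:growth}. Let $M=\prod_j\GL_{n_j}$ and $\kappa=\sum_jn_j^2-1$. Let $A,B\ge1$, and fix $g_f\in G(\A_f)$ with $\|g_f\|\le T^A$. Then the vectors
\[
\Phi(uag_f),\qquad u\in\UUU\cap M(\C),\quad a\in\AAA^M,\quad\|a\|\le T^A,
\]
lie within $O_{A,B}(T^{-B})$ of a subspace of dimension $O_{A,B}(T^{\kappa+1/4})$.
\end{lemma}

\begin{proof}
Put $\eps=1/(8n^2)$. The pairs $(u,\log a)$ form a set of diameter $O_A(\log T)$ in a real affine space of dimension $\kappa$. Divide it into $O_A(T^{\kappa+1/4})$ cells of diameter at most $T^{-1-\eps}$, and pick one point $x=uag_f$ in each cell. Any other point of that cell has the form
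\[
u'a'g_f=x\cdot(a^{-1}u^{-1}u'a)(a^{-1}a')=x\exp H,\qquad H\ll T^{-1-\eps},
\]
because $a_j/a_i\ll1$ for $i<j$ in the same block of $M$. Taylor's formula and~\eqref{eq:growth} give
\[
\Phi(x\exp H)=\sum_{j<m}\frac{(H^j\Phi)(x)}{j!}+O_m\big(T^{C(1+2A)-\eps m}\big).
\]
Choose $m$ with $\eps m\ge B+C(1+2A)$. The sum lies in the span of the derivatives of $\Phi$ at $x$ of order less than $m$, which has dimension $O_m(1)$. Add these spans over all cells.
\end{proof}

\subsection{The constant terms}
\begin{lemma}\label{lem:constant}
For $1\le k<n$ the function $e_{P_k}$ has size $d-1$.
\end{lemma}

\begin{proof}
Write $P_k=MU_{P_k}$. The function $e_{P_k}$ is left invariant under $A_GU_{P_k}(\A)M(\F)$ and right invariant under $K$. By~\eqref{eq:red} it suffices to apply Lemma~\ref{lem:sample} to each of the $O(Q)$ classes $g_f\in\CCC/K_f$. Here $\kappa=k^2+(n-k)^2-1\le(n-1)^2\le d-2$.
\end{proof}

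\subsection{The Whittaker coefficient}
We need Shintani's formula~\cite{Shi76}. Let $v$ be a finite place, and let $\mathcal W$ be a function on $G(\F_v)$ with $\mathcal W(ugk)=\psi(u)\mathcal W(g)$ for $u\in U_0(\F_v)$, $k\in G(\OOO_v)$. Suppose that it is an eigenfunction of the spherical Hecke algebra with Satake parameter $(z_1,\dots,z_n)$. Then $\mathcal W(\varpi_v^\xi)=0$ unless $\xi_1\ge\dots\ge\xi_n$, and in that case
\begin{equation}\label{eq:shintani}
\mathcal W(\varpi_v^\xi)=q_v^{-\frac12\sum_{i<j}(\xi_i-\xi_j)}\,s_\xi(z_1,\dots,z_n)\,\mathcal W(1).
\end{equation}
Here $s_\xi$ is the character of $\GL_n(\C)$ of highest weight $\xi$. Put $|\xi|=\max_i|\xi_i|$. Then $s_\xi$ is a sum of monomials $z^\zeta$ with $|\zeta|\le|\xi|$. By Weyl's dimension formula their number is at most $(1+2|\xi|)^{n^2}\le q_v^{C|\xi|}$. We also use the trivial bound $q_v^{-n}\le|z_i|\le q_v^{n}$ for the Satake parameters of unitary representations of $\GL_m(\F_v)$, $m\le n$ (see~\cite{Mac71}).

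\begin{lemma}\label{lem:whittaker}
The function $w$ has size $d-1$.
\end{lemma}

\begin{proof}
Put $G_S=G(\C)\times\prod_{v\mid N}G(\F_v)$.

\emph{Step 1: for each fixed $D$, the restriction of $Dw$ to $G_S$ has size $n-\frac12$.} Let $g\in G_S$ have height at most $T^A$. Modulo $A_G$, write $g=ua\varpi^\xi k_\infty k_f$ in Iwasawa coordinates, with $a\in e^\aaa$ and $\varpi^\xi=(\varpi_v^{\xi_v})_{v\mid N}$. Then $\|a\|\le T^{2A}$ and $\|\varpi^\xi\|\le T^A$, and
\[
Dw(g)=\psi(u)\,({\rm Ad}(k_\infty)D)w(a\varpi^\xi k_f).
\]
The operators ${\rm Ad}(k_\infty)D$ are bounded linear combinations of finitely many fixed operators. There are at most $Q$ choices for $k_f$ modulo $K_f$. At most $2\log_2N$ places divide $N$, so the number of choices for $\xi$ is at most
\[
T^{1/4}\sum_\xi\|\varpi^\xi\|^{-1/(4A)}\le T^{1/4}\prod_{v\mid N}\ \sum_{\xi_v\in\Z^n}2^{-|\xi_v|/(4A)}\lesssim_AT^{1/4}.
\]
For each choice apply Lemma~\ref{lem:sample} to the diagonal torus $M$, for which $\kappa=n-1$ and $\AAA^M=e^\aaa$.

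\emph{Step 2: multiplication by exponentials.} Let functions of $\nu$ act on $\HHH$ by multiplication, through $\omega\mapsto\nu_\omega$. Give $(g,X)\in G_S\times\R^n$ the height $\|g\|\,\|e^X\|$. We claim that $(g,X)\mapsto e^{\nu(X)}w(g)$ also has size $n-\frac12$. By~\ref{E2} and Lemma~\ref{lem:spherical}(ii),
\[
e^{\nu(X)}w(g)=\prod_{i<j}\Big(\nu_i-\frac{\partial}{\partial X_j}\Big)\Big(J(X)\int_{\cpt_\infty}w(gke^X)\,dk\Big).
\]
The right hand side expands into a bounded number of terms
\[
J'(X)\int_{\cpt_\infty}p(\nu)Dw(gke^X)\,dk .
\]
Here $J'$ is a derivative of $J$, $p$ is a monomial, and $(J',p,D)$ runs over a list which depends only on $n$. The operator $p(\nu)$ has norm at most $T^{C}$, so $p(\nu)Dw$ has size $n-\frac12$ on $G_S$ by Step 1. Since $J'(X)\ll\|e^X\|^C$, the claim follows from $(*)$.

\emph{Step 3: the places prime to $N$.} Fix a family $(P,\sigma,\varphi)$ which meets $\EEE$, and let $\chi\circ\det$ be the character of $\cpt_f(N)$ on $\varphi$. For a finite place $v\nmid N$ extend $\chi_v$ to $\F_v^\times$ by $\chi_v(\varpi_v)=1$. After twisting by $\chi_v^{-1}\circ\det$, the vector $\varphi$ is spherical at $v$. So the twist of $\sigma_v$ is unitary and unramified, say with Satake parameter $(z_{v,i})_i$. For every $g'\in G(\A)$ with $g'_v=1$, formula~\eqref{eq:shintani} applies to
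\[
g_v\longmapsto\chi_v(\det g_v)^{-1}\,w(g'g_v)(\omega),
\]
with the Satake parameter $(z_{v,i}\,q_v^{-\lambda_i/2})_i$.

Let $g\in G(\A)$ have component $g_S$ in $G_S$. Apply the formula at the finitely many $v\nmid N$ with $g_v\notin G(\OOO_v)$, and expand the characters $s_{\xi_v}$ into monomials. The remaining components of $g$ lie in $\cpt_f(N)$ and contribute a constant of modulus $1$. A choice of monomials $(\zeta_v)_v$ depends on $\lambda$ through $e^{\lambda(X)}$, where $X=-\frac12\sum_v\zeta_v\log q_v$. On our family, $e^{\lambda(X)}$ is $e^{\nu_\omega(X)}$ times the constant $e^{-\nu_\sigma(X)}$ of modulus $1$. Since $\prod_vq_v^{|\xi_v|}\le\|g\|$, we obtain on this family an identity
\[
w(g)=\sum_jb_j\,e^{\nu(X_j)}w(g_S),\qquad\sum_j|b_j|\le\|g\|^C,\quad\|e^{X_j}\|\le\|g\| ,
\]
in which $b_j$ and $X_j$ do not depend on $\lambda$.

Restriction to a family is an orthogonal projection of $\HHH$. By Step 2 and $(*)$, the projection of $w$ has size $n-\frac12$, uniformly in the family. Take the direct sum of the approximating subspaces over all families. Their number is $\lesssim T^{n^2-2n+1/4}$, in particular at most $T^C$, so the accumulated error is absorbed by increasing $B$. Thus $w$ has size $n^2-n-\frac14$, which is less than $d-1=n^2-2$.
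\end{proof}

\subsection{The Fourier expansion}
\begin{lemma}\label{lem:fourier}
The function $e$ has size $d-1$.
\end{lemma}

\begin{proof}
For $1\le k\le n$ let $U_k\subseteq U_0$ consist of the matrices whose upper left $k\times k$ block is the identity, and put
\[
w_k(g)=\int_{[U_k]}e(ug)\overline{\psi(u)}\,du .
\]
Then $w_1=w$ and $w_n=e$, and each $w_k$ satisfies~\eqref{eq:growth}. By Lemma~\ref{lem:whittaker} it suffices to show that if $w_k$ has size $d-1$, then so does $w_{k+1}$.

Embed $\GL_k\subseteq\GL_{k+1}\subseteq G$ in the upper left corner. The elements of $\GL_{k+1}(\F)$ with last row $(0,\dots,0,1)$ normalise $U_{k+1}$ and preserve $\psi$ on it, so $w_{k+1}$ is left invariant under them. For a column $y\in\A^k$ put $u(y)=\left(\begin{smallmatrix}1_k&y\\0&1\end{smallmatrix}\right)\in\GL_{k+1}(\A)$. Expanding $y\mapsto w_{k+1}(u(y)g)$ on $(\F\backslash\A)^k$ gives
\[
w_{k+1}(g)=\sum_{\eta\in\F^k}b_\eta(g),\qquad b_\eta(g)=\int_{(\F\backslash\A)^k}w_{k+1}(u(y)g)\,\overline{\psi(\eta y)}\,dy,
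\]
where $\eta$ is a row vector.

The term $b_0(g)$ is the integral of $e(ug)$ over $[U_k]$ against a character which is trivial on the normal subgroup $U_{P_k}$. It is therefore the integral of $e_{P_k}(ug)$ against that character, and $u$ can be taken in a fixed compact set.

For $\eta\ne0$ choose $j$ with $\eta_j\ne0$. Let $\gamma_\eta\in\GL_k(\F)$ have as rows the standard basis vectors other than the $j$-th, followed by $\eta$. Since $\gamma_\eta u(y)\gamma_\eta^{-1}=u(\gamma_\eta y)$, and the last entry of $\gamma_\eta y$ is $\eta y$, a change of variables gives $b_\eta(g)=w_k(\gamma_\eta g)$.

Now let $\|g\|\le T^A$, and put $L=N\|g_f\|^2\le T^{2A+1}$. By~\eqref{eq:period}, $b_\eta(g)=0$ unless $\eta\in L^{-1}\OOO^k$. A derivative in $y_\infty$ acts as a left-invariant vector field of norm $O(\|g\|^2)$. Integrating by parts $2n$ times and using~\eqref{eq:growth}, we get $\|b_\eta(g)\|\ll T^{CA}\|\eta\|^{-2n}$, with the Euclidean norm on $\C^k$. As $k<n$, the terms with $\|\eta\|>R\ge1$ contribute $O(T^{CA}L^{2n}R^{-2})$. This is $O(T^{-B})$ if $R$ is a power of $T$ with a large exponent depending on $A$ and $B$. There remain $O((LR)^{2n})$ terms. For these, the entries of $\gamma_\eta^{\pm1}$ are among $0$, $1$, $\eta_i$, $1/\eta_j$ and $-\eta_i/\eta_j$, so that $\|\gamma_\eta\|\ll(LR)^C$. The assertion follows from $(*)$, applied to $w_k$ and $e_{P_k}$, and Lemma~\ref{lem:constant}.
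\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eis}]
Let $V$ be the subspace given by Lemma~\ref{lem:fourier} for the pair $(A,1)$, and let $\{\theta_j\}$ be an orthonormal basis of $V$. The function
\[
g\longmapsto\langle e(g),\theta_j\rangle=\int_\EEE E_\omega(g)\overline{\theta_j(\omega)}\,d\omega
\]
is the image of the unit vector $\overline{\theta_j}$ under the adjoint of the isometry in~\ref{E1}. Its norm in $L^2([G])$ is therefore at most $1$. Hence
\[
\int_{[G]_{T^A}}\|e(g)\|^2\,dg=\int_{[G]_{T^A}}\Big(\sum_j|\langle e(g),\theta_j\rangle|^2+\dist(e(g),V)^2\Big)dg\le\dim V+O_A(1).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Assume~\eqref{eq:standing}, and let $t\ge2$. Put $T=c_\Omega Qt$, where $c_\Omega\ge1$ bounds the norm on $\Omega$, and put $Y=T^{n(2d+3)}$. Then $T\lesssim t$ and $\log(QY)\lesssim\log t$. Define
\[
I(\omega)=\int_{[G]_Y}\tau E_\omega\cdot\overline{E_\omega},\qquad I^+(\omega)=\int_{[G]_{QY}}|E_\omega|^2 .
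\]
Since $[G]_Y\,g\subseteq[G]_{QY}$ for $g\in\supp\tau$, the Cauchy--Schwarz inequality gives $|I(\omega)|\le QI^+(\omega)$.

Integrate~\eqref{eq:pretrace} over $x=y\in[G]_Y$. By Proposition~\ref{prop:geom},
\[
\int_\Sigma h_t(\nu_\omega)I(\omega)\,d\omega-\Lambda_0(t)\sum_{z\in Z(\F)}\tau(z)\lesssim t^{d-1}(\log t)^n .
\]
By Lemma~\ref{lem:local} and~\eqref{eq:bulk}, the image of the measure $I^+(\omega)\,d\omega$ under $\omega\mapsto\nu_\omega$ gives each $B_\mu$ mass $\lesssim(1+\|\mu\|)^{n^2-n}(\log t)^{n-1}$. So Lemma~\ref{lem:test}(ii) allows us to replace $h_t$ by $\One_{t\Omega}$:
\begin{equation}\label{eq:sharp}
\int_{\nu_\omega\in t\Omega}I(\omega)\,d\omega-\Lambda_0(t)\sum_{z\in Z(\F)}\tau(z)\lesssim t^{d-1}(\log t)^n .
\end{equation}

The $\omega$ in~\eqref{eq:sharp} with $P\ne G$ lie in $\EEE$. By Proposition~\ref{prop:eis} with $A=n(2d+3)+1$, they contribute at most $Q\int_\EEE I^+(\omega)\,d\omega\lesssim t^{d-1}$.

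The other $\omega$ lie in $\Sigma_{\rm cusp}(T)$ by~\ref{E3}. For these we extend the integral $I(\omega)$ to all of $[G]$. As $\|\tau E_\omega\|_{L^2}\le Q$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:cusp} bound the total error by
\[
Q\,|\Sigma_{\rm cusp}(T)|^{1/2}\Big(\sum_{\omega\in\Sigma_{\rm cusp}(T)}\int_{[G]\smallsetminus[G]_Y}|E_\omega|^2\Big)^{1/2}
\lesssim\big(T^{d+1}\,T^{d+2}\,Y^{-1/n}\big)^{1/2}=1 .
\]
What remains is the sum of $\langle\tau E_\omega,E_\omega\rangle$ over an orthonormal basis of the $K$-invariant cusp forms with parameter in $t\Omega$. Each cuspidal representation occurs in $L^2([G])$ with multiplicity one~\cite{Sha74}, so this sum is $\sum_{\pi\in\FFF_{K,t}}\tr\pi^{\cpt_\infty}(\tau)$. Thus the left hand side of~\eqref{eq:main} is $\lesssim t^{d-1}(\log t)^n$, and Lemma~\ref{lem:reduction} gives~\eqref{eq:main}. Dividing by $\Lambda_0(t)$ gives the limit.\qed

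\end{document}
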